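\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mspace{-2mu}\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
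\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ct}{C\langle t\rangle}

\begin{document}

\title[Quadraticity implies formality in every dimension]{Deformations of sums of shifts of a sheaf: quadraticity implies formality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a polystable sheaf on a smooth complex projective variety of dimension $d\ge2$. We prove that the DG-Lie algebra $\RHom(\sF,\sF)$ is formal as soon as the complex
$\sF\oplus\sF[1]^{\oplus2}\oplus\cdots\oplus\sF[d-3]^{\oplus2}\oplus\sF[d-2]$
has a quadratic Kuranishi family. For $d=2$ the complex is $\sF$, and this is a theorem of Bandiera, Manetti and Meazzini. For $d\ge 3$ we construct stable bundles showing that no summand can be omitted. We also prove that, for any bounded complex of coherent sheaves on any complex projective scheme, the associative algebra of derived endomorphisms is formal if and only if all the finite sums of shifts of the complex have quadratic Kuranishi families.
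\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sF$ be a bounded complex of coherent sheaves on a complex projective scheme. Its Kuranishi family is called quadratic if the hull of the deformation functor of $\RHom(\sF,\sF)$ is a power series ring modulo an ideal generated by homogeneous quadrics. For a finite dimensional graded vector space $V=\bigoplus V_i$ we write $\sF\otimes V=\bigoplus_i\sF[i]\otimes V_i$. Put $W(0)=\C$ and, for $r\ge1$, let $W(r)$ be the graded space having dimensions $1,2,\ldots,2,1$ in degrees $0,1,\ldots,r$. Thus
\[ \sF\otimes W(0)=\sF,\qquad \sF\otimes W(1)=\sF\oplus\sF[1],\qquad \sF\otimes W(2)=\sF\oplus\sF[1]^{\oplus2}\oplus\sF[2].\]
Our first result is the following.

\begin{theorem}\label{thm.main1}
Let $\sF$ be a polystable sheaf on a smooth complex projective variety of dimension $d\ge2$.
\begin{enumerate}
\item If the Kuranishi family of $\sF\otimes W(d-2)$ is quadratic, then the DG-Lie algebra $\RHom(\sF,\sF)$ is formal.
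\item The associative DG algebra $\RHom(\sF,\sF)$ is formal if and only if the Kuranishi family of $(\sF\oplus\sF[1]\oplus\cdots\oplus\sF[d-2])^{\oplus n}$ is quadratic for infinitely many $n$.
\end{enumerate}
\end{theorem}

For $d=2$, item (1) is the nontrivial implication in the main theorem of Bandiera, Manetti and Meazzini \cite[Theorem 1.1]{BMM}. Their work was motivated by the Kaledin--Lehn formality conjecture for K3 surfaces, which was proved in \cite{BZ} and extended in \cite{BMM2,CPZ}. Recently Manetti \cite{Man26} has shown that a DG algebra $A$ is formal if and only if the DG-Lie algebra $\mathfrak{gl}_n(A)$ is formal for infinitely many $n$, and has deduced from this the case $d=2$ of item (2).

In higher dimension there are operations with values in $\Ext^i(\sF,\sF)$, $i\ge3$, and they do not occur in the Kuranishi equations of $\sF$. In \cite[Theorem 1.2]{BMM} they are excluded by an assumption on the trace. Our point is that they are controlled by classical deformations of sums of shifts. We say that $V$ \emph{contains} $V'$ if some shift of $V'$ is isomorphic to a graded subspace of $V$. Theorem~\ref{thm.main1} is a special case of the next statement, whose first item reduces to the result just quoted when $d=2$ and $V=\C$.

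\begin{theorem}\label{thm.main2}
Let $\sF$ be a coherent sheaf of finite projective dimension on a complex projective scheme $X$, with $\Aut_X(\sF)$ linearly reductive, and let $d\ge2$.
\begin{enumerate}
\item Assume that $\Tr\colon\Ext^i_X(\sF,\sF)\to H^i(\Oh_X)$ is injective for $i>d$. If the Kuranishi family of $\sF\otimes V$ is quadratic for some $V$ containing $W(d-2)$, then the DG-Lie algebra $\RHom(\sF,\sF)$ is formal.
\item Assume that $\Ext^i_X(\sF,\sF)=0$ for $i>d$. Then the DG algebra $\RHom(\sF,\sF)$ is formal if and only if the Kuranishi family of $(\sF\oplus\cdots\oplus\sF[d-2])^{\oplus n}$ is quadratic for infinitely many $n$.
\end{enumerate}
\end{theorem}

For $d\ge3$ item (1) is only claimed as a sufficient condition. If arbitrarily many shifts are allowed, we obtain an equivalence with no hypothesis at all on $\sF$.

\begin{theorem}\label{thm.main3}
For a bounded complex $\sF$ of coherent sheaves on a complex projective scheme the following are equivalent:
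\begin{enumerate}
\item the associative DG algebra $\RHom(\sF,\sF)$ is formal;
\item the Kuranishi family of $\sF\otimes V$ is quadratic for every $V$;
\item the Kuranishi family of $(\sF\oplus\cdots\oplus\sF[n])^{\oplus n}$ is quadratic for infinitely many $n$.
\end{enumerate}
\end{theorem}

The idea of the proofs is as follows. The Kuranishi family of $\sF\otimes V$ parametrizes structures of DG-module on $V$, differential included, over the cobar construction of $\RHom(\sF,\sF)$. If it is quadratic, then Kaledin's obstruction to formality \cite{Kal,Lun} becomes trivial on this space. By invariant theory, which is also the tool of \cite{Man26}, the trivialization is given by trace polynomials. It can therefore be evaluated in a universal algebra $B$, attached to the interval of degrees occupied by $V$. The result depends a priori on a position in the interval, and we show that this dependence can be removed by a homotopy. The numbers $1,2,\ldots,2,1$ are the degrees of the Cayley--Hamilton identities satisfied by the diagonal blocks of $B$ in the Lie case.

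In Section~\ref{sec.examples} we prove that Theorem~\ref{thm.main1} is optimal.

\begin{theorem}\label{thm.main4}\
\begin{enumerate}
\item For every $d\ge3$ there is a slope stable bundle $\sF$ of rank three on a smooth projective $d$-fold such that the DG-Lie algebra $\RHom(\sF,\sF)$ is not formal, and the Kuranishi family of $\sF\otimes V$ is quadratic if and only if $V$ does not contain $W(d-2)$.
\item For every $d\ge2$ and $n\ge1$ there is a slope stable bundle $\sF$ of rank three on a smooth projective $d$-fold such that the DG algebra $\RHom(\sF,\sF)$ is not formal, while the Kuranishi family of $\sF\otimes V$ is quadratic whenever $\dim V_i\le n$ for all $i$.
\end{enumerate}
\end{theorem}

Taking $V=\C$ in (1), we see that the statement of \cite[Theorem 1.1]{BMM} is false in every dimension $d\ge3$. More precisely, the spaces $V$ which detect Lie formality for all polystable sheaves on $d$-folds are exactly those containing $W(d-2)$. In Theorem~\ref{thm.main1}(2), the number of shifts cannot be lowered and no single $n$ suffices. Item (2) of Theorem~\ref{thm.main4} is a geometric counterpart of the abstract examples in \cite[Remark 6.2]{Man26}.

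\section{Review of $A_\infty$ algebras and formality}

\subsection{Preliminaries and notation}\label{subsec.prelim}
We work over $\C$. Unless an upper index is displayed, degrees are homological: $|v|=i$ for $v\in V_i=V^{-i}$. Commutators are graded.

Fix $\sF$ as in Theorem~\ref{thm.main3}. The algebra $H=\Ext^*_X(\sF,\sF)$ is bounded below, with finite dimensional components. Choose a strictly unital minimal $A_\infty$ structure $(m_2,m_3,\ldots)$ on $H$ representing $\RHom(\sF,\sF)$. We refer to \cite{LH} for its existence, and for the fact that units can be ignored in questions of formality.

Put $U_p=(H^{p+1})^\vee$ and let $T=T(U)$ be the tensor algebra. The transpose of $m_k$ is a derivation $D_k$ of $T$ of degree $-1$ with $D_kU\subset U^{\otimes k}$, and $D=\sum_{k\ge2}D_k$ is a differential on the completion of $T$ with respect to word length. An \emph{isotopy} is a continuous graded automorphism of the completion which is the identity on $U$ modulo words of length $\ge2$. The DG algebra $\RHom(\sF,\sF)$ is formal if and only if $D$ is conjugate to $D_2$ by an isotopy. The completion of the graded commutative quotient $\Sym(U)$ is the Chevalley--Eilenberg algebra of a minimal $L_\infty$ model of $\RHom(\sF,\sF)$, and the same criterion in $\Sym(U)$ characterizes Lie formality.

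If $H^{<0}=0$, then for degree reasons the ideal generated by $U_{-1}$ is preserved by $D$ and by isotopies. The quotients $T(U_{\ge0})$ and $\Sym(U_{\ge0})$ describe the $A_\infty$ and $L_\infty$ subalgebra $H^{>0}$. In particular, in both senses, $H^{>0}$ is formal if $H$ is.

Let $\varepsilon\colon U\to\C$ be the evaluation at $1\in H^0$. Given a morphism of graded algebras $f\colon T\to B$ and $t\in B_{-1}$, define a new morphism $f_t\colon T\to B$ by $f_t(u)=f(u)+\varepsilon(u)t$ for $u\in U$. Strict unitality gives
\begin{equation}\label{eq.unit}
f_t(D_2u)=f(D_2u)-[t,f(u)]-\varepsilon(u)t^2,\qquad f_t(D_ku)=f(D_ku)\quad(k\ge3).
\end{equation}
Here we regard $f$ as an element $x\in(B\otimes H)^1$, and signs are normalized so that $-fD_2$ corresponds to $x^2$. The first formula is then the expansion of $(x+t\otimes1)^2$.

\subsection{The Kaledin class}
The next lemma is a form of the criterion of Kaledin and Lunts \cite{Kal,Lun}; see \cite{Man15} for the Lie case. It applies to any differential $D=\sum_{k\ge2}D_k$ on the completion of $T(U)$ or of $\Sym(U)$.

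\begin{lemma}\label{lem.kaledin}
The differential $D$ is conjugate to $D_2$ by an isotopy if and only if for every $N\ge3$ there are derivations $\psi_2,\ldots,\psi_{N-1}$ of degree $0$, with $\psi_l(U)$ of length $l$, such that
\begin{equation}\label{eq.kaledin}
(k-2)D_k=\sum_{a+l=k+1}[D_a,\psi_l],\qquad 3\le k\le N.
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be the derivation multiplying a word by its length, so that $[e,D_k]=(k-1)D_k$. Then \eqref{eq.kaledin} says that $\xi=e+\sum\psi_l$ satisfies $[\xi,D]=D$ modulo words of length $>N$. The existence of such a $\xi$ is invariant under isotopies, and $\xi=e$ works for $D_2$.

Conversely, suppose that $D_i=0$ for $2<i<k$. Then \eqref{eq.kaledin} gives $D_k=[D_2,\psi]$ with $\psi=\psi_{k-1}/(k-2)$. Conjugation by $\exp\psi$ kills $D_k$ and does not change the lower terms. The infinite composition of these isotopies converges.
\end{proof}

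For a fixed $N\ge3$ put $\Lambda=\C[h]/(h^{N-2})$, and consider the $\Lambda$-linear derivations
\[ D_h=\sum_k h^{k-2}D_k,\qquad \theta=\sum_k(k-2)h^{k-3}D_k\]
of $T\otimes\Lambda$. Both sums are finite and $D_h^2=0$.

\begin{remark}\label{rem.extract}
Suppose that $\theta(u)=[D_h,\psi](u)$ for a $\Lambda$-linear derivation $\psi$ of degree $0$ and some $u\in U$, possibly only modulo words of length $>N$. Then \eqref{eq.kaledin} holds on $u$. To see this, let $\psi_l$ be the length $l$ part of the coefficient of $h^{l-2}$ in $\psi$, and compare the length $k$ parts of the coefficients of $h^{k-3}$.
\end{remark}

\subsection{Kuranishi families of sums of shifts}
A minimal model of the derived endomorphisms of $\sF\otimes V$ is $\End(V)\otimes H$. Its components of cohomological degrees $1$ and $2$ are the finite dimensional spaces
\[ \sX=\Hom(U,\End V)_0,\qquad \sY=\Hom(U,\End V)_{-1}.\]
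A point $x\in\sX$ extends to an algebra morphism $T\to\End V$, and $\kappa_k(x)=xD_k|_U$ is a homogeneous polynomial map $\sX\to\sY$ of degree $k$. The hull of the deformation functor of $\sF\otimes V$ is the quotient of $\C[[\sX]]$ by the components of $\kappa=\sum\kappa_k$, see \cite[Section 4.2]{BMM}. In particular it is quadratic for every $V$ when the DG algebra $\RHom(\sF,\sF)$ is formal.

Write $\kappa_h=\sum h^{k-2}\kappa_k$ and $\theta_V=\sum(k-2)h^{k-3}\kappa_k$.

\begin{lemma}\label{lem.field}
Assume that the Kuranishi family of $\sF\otimes V'$ is quadratic and that $V'$ contains $V$. Then there are polynomial maps $\Phi\colon\sX\to\sX$ and $M\colon\sX\to\End\sY$ with coefficients in $\Lambda$ such that $\Phi$ is equivariant for $G=\prod\GL(V_i)$ and
\begin{equation}\label{eq.field}
\theta_V+d\kappa_h(\Phi)=M\kappa_h.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $V=V'$. By \cite[Proposition 4.16]{BMM}, quadraticity means that $\kappa\circ\phi=a\kappa_2$, where $\phi$ is a formal automorphism of $\sX$ tangent to the identity and $a$ is a matrix of power series with $a(0)=1$. Put $\phi_h(x)=h^{-1}\phi(hx)$ and $a_h(x)=a(hx)$. These are power series in $h$ with polynomial coefficients. They reduce to the identity for $h=0$, so they have inverses of the same kind. Differentiating $\kappa_h\circ\phi_h=a_h\kappa_2$ with respect to $h$, we obtain \eqref{eq.field} with
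\[ \Phi=(\partial_h\phi_h)\circ\phi_h^{-1},\qquad M=(\partial_ha_h\cdot a_h^{-1})\circ\phi_h^{-1},\]
which we reduce modulo $h^{N-2}$.

In general we may assume that $V$ is a direct summand of $V'$. We restrict the identity for $V'$ to $\sX$ and project it to the block $\End V$ of $\End V'$. Finally, $\kappa_h$ and $\theta_V$ are $G$-equivariant and \eqref{eq.field} is linear in $(\Phi,M)$, so we can apply the Reynolds operator.
\end{proof}

\section{DG-modules concentrated in an interval}

\subsection{The algebra $B_J(C)$}
Let $(C,D)$ be a unital DG algebra over $\Lambda$. Denote by $\Ct=C\oplus Ct$ the graded algebra obtained by adjoining an element $t$ of degree $-1$, subject to $t^2=0$ and $[t,c]=Dc$. For a finite interval $J\subset\Z$ define an algebra $B=B_J(C)$, with orthogonal idempotents $e_i$, $i\in J$, summing to $1$, by
\[ e_jBe_i=\Ct_{j-i}/I_{ji},\qquad I_{ji}=\sum_{l\notin J}\Ct_{j-l}\cdot\Ct_{l-i}.\]
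The product is induced by that of $\Ct$, and $e_jBe_i$ has degree $j-i$. There is a morphism of graded algebras $\Ct\to B$, $c\mapsto\sum_ice_i$, which we omit from the notation. With the differential $[t,-]$ on $B$, its restriction $C\to B$ is a DG morphism. This is the algebra which acts on the DG $C$-modules concentrated in degrees $i\in J$. For $c_i\in C_p$ we have
\begin{equation}\label{eq.comm}
\Big[t,\sum_ic_ie_i\Big]=\sum_i\big(Dc_i+(-1)^p(c_i-c_{i-1})t\big)e_i.
\end{equation}
If $i=\min J$, then $te_i=0$ and $c_{i-1}$ can be chosen arbitrarily.

\begin{lemma}\label{lem.blocks}
Assume that $C_p=0$ for $p<0$ and that $J=[0,r]$.
\begin{enumerate}
\item If $i\ge1$ and $j\le r-1$, then $I_{ji}=0$.
\item The kernel of $C\to B$ is $DC_{r+1}\oplus C_{>r}$.
\item If $r\ge1$, then $e_0Be_0=C_0e_0\cong C_0$ and $e_rBe_r=C_0e_r\cong C_0$. Moreover $yte_0=0$ and $yte_r=(Dy)e_r$ for $y\in C_1$.
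\end{enumerate}
\end{lemma}

\begin{proof}
The only component of $\Ct$ of negative degree is $C_0t=tC_0$. So in the definition of $I_{ji}$ only two values of $l$ contribute. The value $l=-1$ occurs when $i=0$, and gives $C_{j+1}t$. The value $l=r+1$ occurs when $j=r$, and gives $tC_{r+1-i}$, because $tzt=\pm t\,Dz$ for $z\in C$. In particular $I_{r0}=C_{r+1}t\oplus DC_{r+1}$. Since $\Ct=C\oplus Ct=C\oplus tC$, all the assertions follow.
\end{proof}

\subsection{Derivations with values in $B_J(C)$}
Fix a morphism of DG $\Lambda$-algebras $f\colon(T\otimes\Lambda,D_h)\to C$. We denote by $\Der(T,C)$ and $\Der(T,B)$ the complexes of $\Lambda$-linear derivations along $f$, and by $\delta$ their differentials. Such a derivation is the same as a linear map defined on $U$. For $\Psi\in\Der(T,B)$ of degree $0$ we have
\[\delta\Psi(u)=[t,\Psi(u)]-\Psi(D_hu).\]

\begin{lemma}\label{lem.contract}
Assume that the image of $f\theta$ in $\Der(T,B)$ is a boundary.
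\begin{enumerate}
\item If $C_p=0$ for $p<0$, $U_p=0$ for $p<-1$, and $J=[0,r]$, then there is $\psi\in\Der(T,C)$ of degree $0$ with $f\theta(u)=\delta\psi(u)$ for all $u\in U$ of degree $\le r+1$.
\item If $\Ct_p=0$ for $|p|>s$ and $J\supset[-2s,2s]$, then $f\theta$ is a boundary in $\Der(T,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\theta=\delta\Psi$. The subspace $B'=\sum_iCe_i$ is a subalgebra of $B$ containing the image of $C$. We first arrange that $\Psi(U)\subset B'$. For $u$ in a homogeneous basis of $U$, with $|u|=p$, write
\[\Psi(u)=\sum_i(\alpha_i+\beta_it)e_i,\qquad\alpha_i\in C_p,\quad\beta_i\in C_{p+1}.\]
Choose recursively $c_i\in C_{p+1}$ with $(-1)^{p+1}(c_i-c_{i-1})=\beta_i$. Define a derivation $\eta$ of degree $1$ by $\eta(u)=\sum c_ie_i$. Then $\delta\eta(u)=[t,\eta(u)]+\eta(D_hu)$, and the last term lies in $B'$. By \eqref{eq.comm}, $\Psi-\delta\eta$ has values in $B'$.

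We may thus assume that $\Psi(u)=\sum_i\alpha_i(u)e_i$. Now $[t,\Psi(u)]=f\theta(u)+\Psi(D_hu)$ belongs to $B'$, so \eqref{eq.comm} gives
\begin{equation}\label{eq.const}
(\alpha_i(u)-\alpha_{i-1}(u))\,te_i\in Ce_i.
\end{equation}
Define $\psi\in\Der(T,C)$ by $\psi(u)=\alpha_0(u)$.

(1) If $p<0$ or $p>r$ we can take all the $\alpha_i(u)$ equal to zero. Let $0\le p\le r$. By Lemma~\ref{lem.blocks}(1) and \eqref{eq.const} we have $\alpha_i(u)=\alpha_{i-1}(u)$ for $1\le i\le r-p$, while $C_pe_i=0$ for $i>r-p$. Hence $\Psi$ is the image of $\psi$, and $f\theta-\delta\psi$ has values in the kernel of $C\to B$. By Lemma~\ref{lem.blocks}(2), it vanishes on $U_{\le r}$ and maps $U_{r+1}$ to $DC_{r+1}$. We remove this last error by changing $\psi$ on $U_{r+1}$. This does not affect $\psi(D_hu)$ for $|u|\le r+1$: a word of degree $\le r$ with a letter in $U_{r+1}$ also has a letter in $U_{-1}$, which is killed by $f$.

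(2) For $|i|\le s$ the map $\Ct\to Be_i$ is bijective, so \eqref{eq.const} gives $\alpha_i(u)=\psi(u)$ for these $i$. As $C$ is concentrated in degrees $[-s,s]$, the Leibniz rule yields $\Psi(w)e_0=\psi(w)e_0$ for all $w\in T\otimes\Lambda$. Moreover $[t,\Psi(u)]e_0=D\psi(u)e_0$ by \eqref{eq.comm}. Therefore $(f\theta-\delta\psi)(u)e_0=0$, and then $f\theta=\delta\psi$.
\end{proof}

\subsection{Traces}
A \emph{trace} on $B$ is a $Z$-linear map $\tr\colon B\to Z$ with $\tr(ab)=\tr(ba)$, where $Z\subset B$ is a central $\Lambda$-subalgebra. No Koszul signs are used here. The $n$-th Cayley--Hamilton identity asks that each $b$ be a root of the monic polynomial of degree $n$ obtained from $\tr(b),\ldots,\tr(b^n)$ by Newton's formulas. Procesi's theorem \cite{Pr} states that, in characteristic zero, an algebra with trace satisfying this identity and $\tr(1)=n$ has a trace preserving embedding into $n\times n$ matrices over a commutative algebra.

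\begin{definition}
Let $V=\bigoplus_{i\in J}V_i$, with $n_i=\dim V_i\ge1$. We say that $B$ is \emph{of type $V$} if it has a trace such that, for every $i$, we have $\tr(e_i)=n_i$ and $e_iBe_i$ satisfies the $n_i$-th Cayley--Hamilton identity.
\end{definition}

\begin{lemma}\label{lem.embed}
If $B$ is of type $V$, then there are a commutative $Z$-algebra $R$ and a trace preserving embedding of $Z$-algebras $B\subset\End(V)\otimes R$ which sends $e_i$ to the projection onto $V_i$.
\end{lemma}

\begin{proof}
We check that $B$ satisfies the Cayley--Hamilton identity of degree $n=\sum n_i$. Its polarized form is the vanishing of
\[ \CH_n(b_1,\ldots,b_n)=\sum_\sigma\sgn(\sigma)\,b_{\sigma(0)}b_{\sigma^2(0)}\cdots b_{\sigma^{-1}(0)}\prod\tr(b_jb_{\sigma(j)}\cdots).\]
Here $\sigma$ runs over the permutations of $\{0,\ldots,n\}$ and the product is over the cycles not containing $0$; the initial word is empty if $\sigma(0)=0$.

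We may assume that $b_j\in e_{\lambda(j)}Be_{\rho(j)}$, and multiply by an idempotent $e_{\rho(0)}$ on the left and $e_{\lambda(0)}$ on the right. Then only the permutations with $\lambda\sigma=\rho$ contribute. By the pigeonhole principle there are $i\in J$ and a subset $I\subset\lambda^{-1}(i)$ with $n_i+1$ elements. We group the contributing permutations in cosets $S_I\sigma$, where $S_I$ is the symmetric group of $I$.

Cut the cycles of $\sigma$ just before each element of $I$. This gives $n_i+1$ words, and those not containing $0$ define elements of $e_iBe_i$. The members of $S_I\sigma$ join these words in all possible ways, and leave the other cycles unchanged. Up to a common factor, the sum over the coset is therefore $p\,\CH_{n_i}(c_1,\ldots,c_{n_i})\,q$ if one of the words has the form $q\,0\,p$, and $\tr(c_0\CH_{n_i}(c_1,\ldots,c_{n_i}))$ otherwise, with $c_j\in e_iBe_i$. Both expressions vanish.

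Procesi's theorem now gives an embedding $B\subset M_n(R)$. Every $z\in Z$ equals $\tr(z)/n$, so it is mapped to a scalar. The image of $e_i$ is a projective $R$-module of rank $n_i$. These modules become free after replacing $R$ by a faithfully flat product of localizations.
\end{proof}

\begin{lemma}\label{lem.types}\
\begin{enumerate}
\item If $C$ is graded commutative and $C_p=0$ for $p<0$, then $B_{[0,r]}(C)$ is of type $W(r)$.
\item Let $C$ be the quotient of $T\otimes\Lambda$ by a DG ideal which is contained in the ideal $(U)$ and contains all the words of length $>N$. Then $B_J(C)$ is of type $V$, where $V_i=\C^{N+2}$ for all $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r=0$, then $B=C_0/DC_1$ is commutative and we take the identity as trace. Let $r\ge1$ and $n_i=\dim W(r)_i$. The subalgebra $Z=C_0$ is central in $B$, since $DC_0=0$. For $x\in C_0$ and $y\in C_1$ put
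\[ \tr(xe_0)=x,\qquad\tr((x+yt)e_i)=n_ix+Dy\quad(i\ge1),\]
and let $\tr$ vanish on the off-diagonal blocks. By Lemma~\ref{lem.blocks} this is well defined, and it gives the Cayley--Hamilton identity of degree one for $i=0,r$.

For $0<i<r$ we have $e_iBe_i=C_0\oplus C_1t$, with $(yt)(y't)=y(Dy')t$. On this algebra the trace is the sum of the two homomorphisms sending $b=x+yt$ to $x$ and to $x+Dy$. Moreover
\[(b-x)(b-x-Dy)=yt(yt-Dy)=0,\]
which is the identity of degree two.

It remains to check $\tr(ab)=\tr(ba)$ for off-diagonal elements. As $e_jBe_i=0$ for $j<i-1$, we may take $a=xte_i$ and $b=(y+zt)e_{i-1}$, with $x\in C_0$, $y\in C_1$, $z\in C_2$. Then
\[ ba=xyt\,e_i,\qquad ab=x\big(Dy-yt+(Dz)t\big)e_{i-1}.\]
Both have trace $xDy$: for $ab$ use $te_0=0$ if $i=1$, and $n_{i-1}=2$ if $i>1$.

(2) The ideal $\mathfrak n\subset\Ct$ generated by $U$ and $t$ has quotient $\Lambda$. It satisfies $\mathfrak n^{N+2}=0$, because $D$ raises the length. It contains all the elements of nonzero degree, so reduction modulo $\mathfrak n$ defines homomorphisms $\chi_i\colon B\to\Lambda$ with $\chi_i(e_i)=1$. Take $Z=\Lambda$ and $\tr=(N+2)\sum\chi_i$. The required identity in $e_iBe_i$ is $(b-\chi_i(b))^{N+2}=0$.
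\end{proof}

\section{From quadraticity to formality}

\begin{proposition}\label{prop.key}
Let $f\colon(T\otimes\Lambda,D_h)\to C$ be a morphism of DG $\Lambda$-algebras, and let $B=B_J(C)$ be of type $V$. If the Kuranishi family of $\sF\otimes V'$ is quadratic for some $V'$ containing $V$, then the image of $f\theta$ in $\Der(T,B)$ is a boundary.
\end{proposition}

\begin{proof}
Embed $B$ in $\End(V)\otimes R$ by Lemma~\ref{lem.embed}. The morphism $x=f_t\colon T\to B$ is then a point of $\sX$ with values in the $\Lambda$-algebra $R$. By \eqref{eq.unit},
\[ \kappa_h(x)(u)=f(D_hu)-[t,f(u)]=0,\qquad\theta_V(x)(u)=f\theta(u).\]
Evaluating \eqref{eq.field} at $x$, we find $f\theta+d\kappa_h|_x(\Phi(x))=0$ on $U$.

We claim that $\Phi(x)(u)\in B$ for all $u\in U$. The space $\sX$ is a space of representations of a quiver with vertex set $J$, and its $G$-invariant polynomials are generated by traces along oriented cycles \cite[Theorem 1]{LBP}. Apply this to the quiver with one more arrow $j\to i$, and to the invariants which are linear in that arrow. It follows that every equivariant polynomial map $\sX\to\Hom(V_i,V_j)$ is a linear combination of paths from $i$ to $j$, multiplied by products of traces of cycles. At the point $x$, the paths take values in $B$ and the traces take values in $Z$. This proves the claim.

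Let $\Psi\in\Der(T,B)$ be defined by $\Psi(u)=\Phi(x)(u)$. Applying \eqref{eq.unit} to the morphism $f+\epsilon\Psi$, where $\epsilon^2=0$, we get
\[ d\kappa_h|_x(\Phi(x))(u)=\Psi(D_hu)-[t,\Psi(u)]=-\delta\Psi(u).\]
Hence $f\theta=\delta\Psi$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm.main3}.}
We already know that (1) implies (2), and (2) implies (3). Assume (3) and fix $N$. Choose $c\ge1$ with $U_p=0$ for $p<-c$, and let $q$ be any integer. Consider the $\Lambda$-span of the words of length $>N$ and of the words of length $l\ge1$ and degree $>q-cl$. It is a DG ideal of $T\otimes\Lambda$, and the quotient $C$ is finite dimensional.

Take $J$ as in Lemma~\ref{lem.contract}(2). By Lemma~\ref{lem.types}(2) and Proposition~\ref{prop.key}, the hypothesis of that lemma is satisfied, so $f\theta$ is a boundary in $\Der(T,C)$. By Remark~\ref{rem.extract}, the equations \eqref{eq.kaledin} can be solved simultaneously on all the generators of degree $\le q-cN$.

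These are linear equations in the coefficients of the $\psi_l$, and each of them involves finitely many unknowns. As $q$ is arbitrary, every finite subsystem is solvable, and so the whole system is solvable. We conclude by Lemma~\ref{lem.kaledin}.
\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm.main2}.}
Put $r=d-2$ and $J=[0,r]$.

(1) Take $C=\Sym(U_{\ge0})\otimes\Lambda$, and let $f$ be the projection. By Lemma~\ref{lem.types}(1), Proposition~\ref{prop.key} and Lemma~\ref{lem.contract}(1), there is a derivation $\psi$ of $C$ of degree $0$ such that $\theta=[D_h,\psi]$ on $U_0\oplus\cdots\oplus U_{r+1}$. For degree reasons, the subalgebra generated by this space is preserved by $D_h$ and by $\psi$. It corresponds to the quotient $L_\infty$ algebra $H^{>0}/H^{>d}$, which is therefore formal by Remark~\ref{rem.extract} and Lemma~\ref{lem.kaledin}.

The remaining two steps follow \cite{BMM}. The trace is induced by an $L_\infty$ morphism to a homotopy abelian DG-Lie algebra (see \cite{IM} and the proof of \cite[Theorem 1.2]{BMM}). By \cite[Lemma 4.7]{BMM}, $H^{>0}$ is then isomorphic to a minimal $L_\infty$ algebra whose brackets take values in the kernel of the trace, hence in degrees $\le d$. A bracket with an argument of degree $>d$ has degree $>d$, so it vanishes. Thus $H^{>0}$ is isomorphic to the product of $H^{>0}/H^{>d}$ with an abelian algebra, and it is formal.

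Finally we use the reductivity of $\Aut_X(\sF)$. By \cite[Theorem 1.3 and Corollary 4.23]{BMM} and their proofs, $\RHom(\sF,\sF)$ has a DG-Lie model $\Ext^0_X(\sF,\sF)\oplus K$, with $K$ a subalgebra concentrated in positive cohomological degrees, and this model is formal if and only if $K$ is. A weak equivalence from $H$ to this model restricts, for degree reasons, to a weak equivalence from $H^{>0}$ to $K$. So $K$ is formal, and we are done.

(2) Only one implication needs a proof. Take for $C$ the quotient of $T(U_{\ge0})\otimes\Lambda$ by the words of length $>N$, and argue as above with Lemma~\ref{lem.types}(2). Now $U_p=0$ for $p>r+1$, so \eqref{eq.kaledin} is solvable in $T(U_{\ge0})$ for every $N$. Hence the $A_\infty$ algebra $H^{>0}$ is formal over $\C$.

The algebra $S=H^0$ is semisimple, since $1+\operatorname{rad}S$ is a normal unipotent subgroup of $\Aut_X(\sF)$. Therefore $\sF=\bigoplus\sF_a^{\oplus n_a}$ with $\Hom(\sF_a,\sF_b)=\delta_{ab}\C$. Build the model $H$ from a strictly unital minimal model of the DG category with objects $\sF_a$. Then $H^{>0}$ is an $A_\infty$ algebra in the category of $S$-bimodules, and $H$ is obtained from it by adjoining $S$. It is enough to prove that $H^{>0}$ is formal in this category.

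Suppose that $m_i=0$ for $2<i<k$. By \eqref{eq.kaledin}, $m_k$ is the Hochschild coboundary of a $\C$-multilinear cochain $\psi$ on $H^{>0}$. Let $\sum s'\otimes s''$ be a separability idempotent of $S$. Summing over independent copies of it, put
\[ \bar\psi(b_1,\ldots,b_{k-1})=\sum s_0'\,\psi(s_0''b_1s_1',\ldots,s_{k-2}''b_{k-1}s_{k-1}')\,s_{k-1}''.\]
This operation is a projection onto the $S$-balanced and $S$-bilinear cochains. It commutes with the Hochschild differential because $\sum s's''=1$. So $m_k$ is also the coboundary of $\bar\psi$, and the induction of Lemma~\ref{lem.kaledin} can be carried out in the category of $S$-bimodules.
\qed

\medskip
Theorem~\ref{thm.main1} follows: the automorphism group of a polystable sheaf is a product of general linear groups, and $\Ext^i$ vanishes for $i>d$ on a smooth projective $d$-fold.

\begin{remark}
Let $\sF$ be a stable sheaf on a smooth projective $d$-fold with trivial canonical bundle, $d\ge3$. By Serre duality the trace is bijective on $\Ext^d(\sF,\sF)$, so Theorem~\ref{thm.main2}(1) applies with $W(d-3)$. For instance, on an abelian, Calabi--Yau or hyper-K\"ahler fourfold, the quadraticity of the Kuranishi family of $\sF\oplus\sF[1]$ implies the Lie formality of $\RHom(\sF,\sF)$.
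\end{remark}

\section{Stable bundles with a prescribed minimal model}\label{sec.examples}

\subsection{A realization theorem}
A \emph{two-step algebra} is a DG algebra $\Omega=T(U'\oplus U'')$, where $U'$ and $U''$ are finite dimensional and concentrated in degrees $\ge0$, and
\[DU'=0,\qquad DU''\subset\bigoplus_{l\ge2}U'^{\otimes l}.\]

\begin{theorem}\label{thm.realize}
Let $d\ge2$ and let $\Omega$ be a two-step algebra with generators of degree $\le d-1$. There is a slope stable bundle $\sF$ of rank three on a smooth projective $d$-fold such that, for a suitable minimal model of $\RHom(\sF,\sF)$, the DG algebra $T(U_{\ge0})$ is obtained from $\Omega$ by freely adjoining finitely many closed generators of degree $d-1$.
\end{theorem}

The use of exceptional line bundles on towers of projective bundles is due to Orlov \cite{Or1,Or2}, who also realized finite dimensional DG algebras by perfect complexes \cite{Or3}. We need to control stability and dimension as well, so we give a direct construction.

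\begin{lemma}\label{lem.tower}
Let $Y$ be a smooth projective variety and let $\sG=(\sG^0\to\cdots\to\sG^n)$ be a complex of vector bundles on $Y$. There are a tower of projective bundles $\pi\colon Y'\to Y$ and a line bundle $\sM$ on $Y'$ such that $R\pi_*\sM\cong\sG$ and $R\pi_*\sM^{-1}=0$.
\end{lemma}

\begin{proof}
If $n\ge1$, pull $\sG$ back to $Y\times\proj^1$ and add in degree $n-1$ the summand $\sG^n(-1)^{\oplus2}$, mapped onto $\sG^n$ by the coordinates of $\proj^1$. The new complex has derived direct image $\sG$. Its last differential is surjective, so it is quasi-isomorphic to a complex of bundles in degrees $0,\ldots,n-1$. By induction we may assume that $\sG$ is a bundle. Adding $\Oh(-1)^{\oplus2}$ on one more factor $\proj^1$, we may also assume that its rank is at least two. Now take $\sM=\Oh(1)$ on the projective bundle of one-dimensional quotients of $\sG$.
\end{proof}

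\begin{proof}[Proof of Theorem~\ref{thm.realize}]
\emph{Step 1: reduction to a bilinear map.} Fix a homogeneous basis of $U'$, whose elements we call letters, and let $k\ge2$ bound the length of the words in $DU''$. For $w\in U''$ write $Dw=\sum\lambda_{u,v}uv$, with $u$ a letter and $v$ a word. Let $\Omega_1$ be the free algebra on $U''$, on generators $p_u$ for the letters $u$, and on generators $q_v,z_v$ for the nonempty words $v$ of length $<k$. Their degrees are $|p_u|=|u|$ and $|q_v|=|z_v|-1=|v|$, and the differential is
\[ Dp_u=Dq_v=0,\quad Dz_u=q_u-p_u,\quad Dz_{uv}=q_{uv}-p_uq_v,\quad Dw=\sum\lambda_{u,v}p_uq_v.\]
The assignments $p_u\mapsto u$, $q_v\mapsto v$, $z_v\mapsto0$, $w\mapsto w$ define a DG morphism $\Omega_1\to\Omega$, whose linear part is a quasi-isomorphism of the complexes of generators.

By transposition, the $A_\infty$ algebra dual to $\Omega$ is a minimal model of a non-unital DG algebra $\bar P\oplus\bar Q\oplus Z$. The three summands are dual to the span of the $p_u$, of the $q_v$, and of the remaining generators, and they lie in positive cohomological degrees. The only operations are a differential $\partial\colon\bar P\oplus\bar Q\to Z$ and a product $\mu\colon\bar P\otimes\bar Q\to Z$.

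Put $P=\bar P\oplus\C s'$ and $Q=\bar Q\oplus\C s$, with $s,s'$ of cohomological degree one. Extend $\mu$ to $P\otimes Q$ by
\[\mu(s',s)=0,\qquad\mu(s',q)=\partial q,\qquad\mu(p,s)=-(-1)^{|p|}\partial p\qquad(p\in\bar P,\ q\in\bar Q).\]
Let $\mathcal{E}=\C^3\oplus P\oplus Q\oplus Z$ be the algebra of the graded category with objects $0,1,2$, with $\Hom(0,1)=Q$, $\Hom(1,2)=P$, $\Hom(0,2)=Z$, and with composition $\mu$. Then $(s+s')^2=0$, and the inclusion
\begin{equation}\label{eq.twisted}
(\C\oplus\bar P\oplus\bar Q\oplus Z,\partial)\subset(\mathcal{E},[s+s',-])
\end{equation}
is a quasi-isomorphism of DG algebras.

\emph{Step 2: three line bundles.} Pull-backs are omitted from the notation. Lemma~\ref{lem.tower}, applied over a point, gives a variety $Y_1$ and a line bundle $\sM_1$ with $R\Gamma(\sM_1)=P[1]$ and $R\Gamma(\sM_1^{-1})=0$. On $Y_1\times\proj^1$ the line bundle $\sL=\sM_1\boxtimes\Oh(-2)$ satisfies $R\Gamma(\sL)=P$ and $R\Gamma(\sL^{-1})=0$. The inclusion $\ker\mu\subset P\otimes Q$ defines the morphism in the formula
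\[ \sG=\cone\big(\ker\mu\otimes\sL^{-1}\to Q\otimes\Oh\big)\oplus\big(\coker\mu\otimes\sL^{-1}\big).\]
We have $R\Gamma(\sG)=Q$ and $R\Gamma(\sG\otimes\sL)\cong Z$, and multiplication by $P=H^*(\sL)$ is identified with $\mu$.

Since $\ker\mu$ lies in cohomological degrees $\ge2$, the complex $\sG[1]$ has Tor-amplitude in cohomological degrees $\ge0$. It is therefore represented by a complex as in Lemma~\ref{lem.tower}. We obtain $\pi\colon Y_2\to Y_1\times\proj^1$ and $\sM_2$ with $R\pi_*\sM_2\cong\sG[1]$ and $R\pi_*\sM_2^{-1}=0$.

Let $\Sigma$ be the blow-up of $\proj^d$ at a point, with exceptional divisor $E$, so that $R\Gamma(\Oh(E))=\C$. On $Y=Y_2\times\proj^1\times\Sigma$ put
\[ \sL_0=\sM_2^{-1}\boxtimes\Oh(2)\boxtimes\Oh,\qquad\sL_1=\Oh,\qquad\sL_2=\sL\boxtimes\Oh\boxtimes\Oh(E).\]
By the projection and K\"unneth formulas, $\Ext^*(\bigoplus\sL_i,\bigoplus\sL_i)\cong\mathcal{E}$. The DG category with objects $\sL_0,\sL_1,\sL_2$ is formal, because there are no three composable morphisms other than multiples of the identities.

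So $s+s'$ defines a twisted complex. It is a vector bundle $\sF$ with a filtration $\sL_2\subset\sF_1\subset\sF$, where $\sF_1/\sL_2=\sL_1$ and $\sF/\sF_1=\sL_0$. The extension classes of $\sF_1$ and of $\sF/\sL_2$ are $s'\ne0$ and $s\ne0$. The derived endomorphisms of $\sF$ are given by \eqref{eq.twisted}, so they have a minimal model with $T(U_{\ge0})=\Omega$.

\emph{Step 3: stability.} For an ample class $A$ on a variety of dimension $n$, put $\nu(\sM)=n\,c_1(\sM)A^{n-1}/A^n$. This normalized degree does not change under pull-back to a product with a product polarization, and it is divided by $\lambda$ when $A$ is multiplied by $\lambda$.

By taking the factor $\proj^1$ small, we find an ample class on $Y_1\times\proj^1$ with $\nu(\sL)<0$. Adding a small relatively ample class, we find an ample class on $Y_2$ with the same property. Moreover $\nu(\sM_2)>0$, because $\sM_2$ is nontrivial and $H^0(\sM_2)=Q^1\ne0$. Since $\Oh(2)$ and $\Oh(E)$ have positive degrees, we can rescale the polarizations of the last two factors of $Y$ so that
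\[ \nu(\sL_0)=\epsilon,\qquad\nu(\sL_1)=0,\qquad\nu(\sL_2)=-\epsilon.\]
This is possible for every small rational $\epsilon\ge0$, by a rational ample class $A_\epsilon$ depending continuously on $\epsilon$. For $\epsilon$ small, $A_\epsilon-\frac12A_0$ is ample. Hence there is $\epsilon_0>0$, independent of $\epsilon$, such that $\nu\ge\epsilon_0$ on all nonzero effective divisors. Fix a small $\epsilon$ with $0<\epsilon<\epsilon_0$.

A line bundle $\sM\subset\sF$ which is not contained in $\sL_2$ maps nontrivially to $\sL_0$, or else lies in $\sF_1$ and maps nontrivially to $\sL_1$. This map is not an isomorphism, since $s,s'\ne0$. Hence $\nu(\sM)\le\epsilon-\epsilon_0<0$. If $\sM\subset\sL_2$, then $\nu(\sM)\le-\epsilon<0$. The same argument applies to $\sF^\vee$. As $\sF$ has rank three and degree zero, it is slope stable.

\emph{Step 4: restriction.} We cut $Y$ successively by general hypersurfaces of large degree, until we reach a smooth $d$-fold $X$. By the theorem of Mehta and Ramanathan \cite[Theorem 7.2.8]{HL}, $\sF|_X$ is slope stable. By Serre vanishing and duality, the restriction $\Ext^i_Y(\sF,\sF)\to\Ext^i_X(\sF|_X,\sF|_X)$ is bijective for $i<d$ and injective for $i=d$.

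Let $\widehat\Omega_X$ be the completion of the algebra $T(U_{\ge0})$ attached to $\sF|_X$; its generators have degree $\le d-1$. Restriction induces a morphism of complete DG algebras $g\colon\widehat\Omega_X\to\widehat\Omega$, whose linear part is surjective, and bijective in degrees $\le d-2$. Hence $g$ itself is surjective, and bijective in degrees $\le d-2$. Lift the generators of $\Omega$, and complete them to a system of free generators of $\widehat\Omega_X$ by elements of $\ker g$ of degree $d-1$. The differentials of all these generators have degree $\le d-2$, so they are determined by their images under $g$. This gives the required model.
\end{proof}

\subsection{Optimality}
For a bundle as in Theorem~\ref{thm.realize} we have $H^0=\C$. By \eqref{eq.unit}, a point of $\sX$ consists of an operator $t$ of degree $-1$ on $V$ and of an operator $g$ for each generator $g$ of $T(U_{\ge0})$. The Kuranishi equations of $\sF\otimes V$ are
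\begin{equation}\label{eq.modules}
t^2=0,\qquad[t,g]=Dg.
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{thm.main4}.}
(1) Put $r=d-2\ge1$. Take generators $a_j$, $j\in\Z/d$, of which $r$ have degree $1$ and two have degree $0$. Let $\omega_j=a_{j+1}a_{j+2}\cdots a_{j+d-1}$, so that $a_j\omega_j=\omega_{j-1}a_{j-1}$. Add generators $u_j$ of degree $|\omega_j|$ and $w_j$ of degree $r+1$, and define a two-step algebra by
\[ Da_j=Du_j=0,\qquad Dw_j=a_ju_j-u_{j-1}a_{j-1}+a_j\omega_j.\]
Let $\sF$ be the corresponding bundle on a $d$-fold.

Suppose that $\RHom(\sF,\sF)$ is Lie formal. By Subsection~\ref{subsec.prelim} and Lemma~\ref{lem.kaledin}, we have $D_d=[D_2,\psi]$ in $\Sym(U_{\ge0})$ for some derivation $\psi$. Evaluate on $w_j$ and set to zero all the generators except the $a_l$. The image of $D_2$ is killed, and we obtain
\[a_j\omega_j=-a_j\psi(u_j)+\psi(u_{j-1})a_{j-1}.\]
The monomial $a_j\omega_j$ is nonzero, as its letters are distinct. If $c_j$ is the coefficient of $\omega_j$ in $\psi(u_j)$, we get $1=c_{j-1}-c_j$ for every $j\in\Z/d$. The sum of these equalities is absurd. So $\RHom(\sF,\sF)$ is not Lie formal. By Theorem~\ref{thm.main2}, the Kuranishi family of $\sF\otimes V$ is not quadratic when $V$ contains $W(r)$.

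Assume now that $V$ does not contain $W(r)$, and let $e_i$ be the projection onto $V_i$. We write $\equiv$ for congruence modulo the entries of the quadrics $[t,a_l]$. We claim that
\begin{equation}\label{eq.vanish}
\omega_jte_i\equiv0\qquad\text{for all }i,j.
\end{equation}
The word $\omega_j$ has at least $r-1$ letters of degree one, and $\omega_jt\equiv\pm t\omega_j$. So the claim is clear if one of the spaces $V_{i-1},\ldots,V_{i+r-1}$ is zero. Otherwise, by the assumption on $V$, there is $l$ with $i\le l\le i+r-2$ and $\dim V_l=1$. Write $\omega_j=\omega'y\omega''$, where $y$ is a letter of degree one and $|\omega''|=l-i$. Then $\omega_jte_i\equiv\pm\omega'(yte_l)\omega''$. The $1\times1$ matrix $yte_l$ is equal to its trace, and
\[ \tr(yte_l)=\tr(tye_{l-1})\equiv-\tr(yte_{l-1})\equiv\cdots\equiv0,\]
since $V$ is bounded below. This proves \eqref{eq.vanish}.

The permutation $(j,i)\mapsto(j-1,i+|a_{j-1}|)$ of $\Z/d\times\Z$ has no finite orbits, since its $d$-th power is $(j,i)\mapsto(j,i+r)$. So there are scalars $\gamma_{j,i}$ with $\gamma_{j-1,i+|a_{j-1}|}=\gamma_{j,i}+1$. Consider the change of coordinates on $\sX$ given by
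\[ u_j\mapsto u_j+\sum_i\gamma_{j,i}\,\omega_je_i.\]
It transforms the equation for $w_j$ in \eqref{eq.modules} into $[t,w_j]=a_ju_j-u_{j-1}a_{j-1}$. By \eqref{eq.vanish}, it changes the equation $[t,u_j]=0$ only by elements of the ideal generated by the entries of the $[t,a_l]$. The other equations are quadratic and are left unchanged. Hence the Kuranishi family of $\sF\otimes V$ is quadratic.

(2) We may assume that $n\ge2$. Take closed generators $x_1,\ldots,x_{2n}$ of degree $0$ and a generator $w$ of degree $1$, with
\[ Dw=\sum_{\sigma\in S_{2n}}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2n)}.\]
For the corresponding bundle we have $D_2=0$ and $D\ne0$ on $T(U_{\ge0})$, so the DG algebra $\RHom(\sF,\sF)$ is not formal. If $\dim V_i\le n$ for all $i$, then $Dw$ vanishes identically on $\sX$ by the Amitsur--Levitzki theorem \cite{AL}. All the equations \eqref{eq.modules} are then quadratic.
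\qed

\begin{thebibliography}{99}

\bibitem{AL} S. A. Amitsur and J. Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. 1 (1950), 449--463.

\bibitem{BMM} R. Bandiera, M. Manetti and F. Meazzini, \emph{Deformations of polystable sheaves on surfaces: quadraticity implies formality}, Mosc. Math. J. 22 (2022); arXiv:1902.06486. Statement numbers refer to the arXiv version.

\bibitem{BMM2} R. Bandiera, M. Manetti and F. Meazzini, \emph{Formality conjecture for minimal surfaces of Kodaira dimension 0}, Compos. Math. 157 (2021), 215--235.

\bibitem{BZ} N. Budur and Z. Zhang, \emph{Formality conjecture for K3 surfaces}, Compos. Math. 155 (2019), 902--911.

\bibitem{CPZ} H. Chen, L. Pertusi and X. Zhao, \emph{Some remarks about deformation theory and formality conjecture}, arXiv:2402.06579.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

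\bibitem{IM} D. Iacono and M. Manetti, \emph{On deformations of pairs (manifold, coherent sheaf)}, Canad. J. Math. 71 (2019), 1209--1241.

\bibitem{Kal} D. Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007), 643--652.

\bibitem{LBP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{LH} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003; arXiv:math/0310337.

\bibitem{Lun} V. A. Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010), 878--898.

\bibitem{Man15} M. Manetti, \emph{On some formality criteria for DG-Lie algebras}, J. Algebra 438 (2015), 90--118.

\bibitem{Man26} M. Manetti, \emph{Lie formality of matrix algebras detects associative formality}, arXiv:2612.18805.

\bibitem{Or1} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.

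\bibitem{Or2} D. Orlov, \emph{Geometric realizations of quiver algebras}, arXiv:1503.03174.

\bibitem{Or3} D. Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, arXiv:1907.08162.

\bibitem{Pr} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107 (1987), 63--74.

\end{thebibliography}

\end{document}
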